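\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0em}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\allowdisplaybreaks
\title{Inequalities for Open and Closed Walks in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $w_k(G)$ and $c_k(G)$ count the walks and the closed walks of length $k$ in a graph $G$. Wilson characterized the inequalities $w_{a_1}\cdots w_{a_n}\ge w_{b_1}\cdots w_{b_n}$ of equal total length that hold in every graph. We give an explicit necessary and sufficient condition for inequalities that may also contain any number of factors $c_k$. For closed walks alone we need no assumption on the total length, and this answers a question of Blekherman, Raymond, Razborov and Wei. Finally, we give a linear program that decides every inequality between products of homomorphism numbers of trees and cycles in multigraphs. It also decides them in graphs, unless the larger side contains both a tree and an odd cycle.
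\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with adjacency matrix $A$. We write $w_k(G)=\langle \one,A^k\one\rangle$ for the number of walks with $k$ edges, and $c_k(G)=\tr A^k$ for the number of these that end where they start. They count the homomorphisms to $G$ from the path $P_k$ and the cycle $C_k$ with $k$ edges.

\medskip

Inequalities between products of the $w_k$ go back to Mulholland and Smith \cite{MuS} and Blakley and Roy \cite{BlR}, who showed that $w_0^{k-1}w_k\ge w_1^k$. Erd\H{o}s and Simonovits \cite{ES} conjectured that $w_0^{k-t}w_k^t\ge w_t^k$ for odd $t\le k$. Sa\u{g}lam \cite{Sa} proved this, and Blekherman and Raymond \cite{BR} found a second proof. Other families appear in \cite{LM,DG,TW}. Two general results now cover all of these. Blekherman and Raymond \cite{BR2} listed inequalities that generate every valid inequality between products of the $w_k$. Wilson \cite{Wi} found an explicit criterion, \emph{majorization with parity}, for the case where both sides have the same number of factors and the same total length.

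\medskip

Less is known once closed walks appear. The linear program of Kopparty and Rossman \cite{KR} requires the graphs on the larger side to be chordal, which excludes cycles of length at least four. Even cycles and odd cycles are treated separately in \cite{BR2}. Blekherman, Raymond, Razborov and Wei \cite{BRRW} determined the density inequalities between edges and even cycles, and left products of cycles of both parities open.

\medskip

Our first result extends Wilson's theorem to open and closed walks together.

\begin{definition}\label{def:dom}
For odd $\beta\ge1$, let $S_\beta$ consist of the even integers $k\ge0$ and the odd integers $k\ge\beta$. For even $\beta\ge0$, let $S_\beta$ consist of the even integers $k\ge 0$. Put
\[
\psi_{t,\beta}(k)=\begin{cases}0&\text{if }k\in S_\beta\text{ and }k\ge t,\\ t-k&\text{otherwise.}\end{cases}
\]
Let $\mathbf a$ and $\mathbf b$ be finite sequences of non-negative integers, possibly empty or of different lengths. We say that $\mathbf a$ \emph{dominates} $\mathbf b$ \emph{with parity}, and write $\mathbf a\succeq\mathbf b$, if
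\[
\sum_i\psi_{t,\beta}(a_i)\ge\sum_j\psi_{t,\beta}(b_j)\qquad\text{for all even }t\ge0\text{ and odd }\beta\ge1 .
\]
\end{definition}

This is a finite check. If $K$ is an even upper bound for all entries, it is enough to test $t\le K$ and $\beta\le K+1$, and to verify that $\mathbf a$ has at least as many entries as $\mathbf b$.

\begin{theorem}\label{main}
Let $\mathbf a,\mathbf b$ be sequences of $n\ge0$ non-negative integers. Let $\mathbf p,\mathbf q$ be sequences of integers that are at least $3$, of any lengths. Suppose that $\sum a_i+\sum p_i=\sum b_j+\sum q_j$. Then
\begin{equation}\label{eq:main}
\prod_i w_{a_i}(G)\prod_i c_{p_i}(G)\ \ge\ \prod_j w_{b_j}(G)\prod_j c_{q_j}(G)
\end{equation}
holds for every graph $G$ if and only if $\mathbf a\succeq\mathbf b$ and $\mathbf p\succeq\mathbf q$. In that case \eqref{eq:main} also holds with $\langle x,A^kx\rangle$ and $\tr A^k$ in place of $w_k$ and $c_k$, for every non-negative symmetric matrix $A$ and non-negative vector $x$.
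\end{theorem}

When $\mathbf p$ and $\mathbf q$ are empty, these are the inequalities classified in \cite{Wi}, and $\mathbf a\succeq\mathbf b$ is another form of majorization with parity. Our proof does not use that case. Length two is omitted from $\mathbf p$ and $\mathbf q$ because $c_2=w_1$ in a graph.

\medskip

For closed walks alone we can drop the assumption on the total length. For even $t\ge2$ and odd $3\le\gamma\le\beta$, put
\[
\chi_{t,\gamma,\beta}(k)=\begin{cases}\max\{t,k\}&\text{if }k\in S_\beta,\\ t&\text{if }k\in S_\gamma\setminus S_\beta,\\ 0&\text{if }k\notin S_\gamma.\end{cases}
\]

\begin{theorem}\label{closed}
Let $\mathbf p,\mathbf q$ be non-empty sequences of integers that are at least $2$. Then $\prod_i c_{p_i}(G)\ge\prod_j c_{q_j}(G)$ holds for every graph $G$ if and only if
\begin{enumerate}
\item[(i)] for every odd $p_i$ there is an odd $q_j\le p_i$, and
\item[(ii)] $\sum_i\chi_{t,\gamma,\beta}(p_i)\ge\sum_j\chi_{t,\gamma,\beta}(q_j)$ for all even $t\ge2$ and odd $3\le\gamma\le\beta$.
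\end{enumerate}
\end{theorem}

Again only $t\le K$ and $\beta\le K+1$ need to be tested. The basic new instance is the following.

\begin{corollary}\label{cor:cycles}
If $2\le k<b<\ell$, with $k$ even and $b,\ell$ odd, then $c_k^{\ell-b}c_\ell^{\,b-k}\ge c_b^{\ell-k}$ in every graph.
\end{corollary}

The case $k=2$, $b=3$ is proved in \cite{BRRW}. The case $\ell=b+2$ answers Problem~6 of that paper. Its authors also state the cone of cycle inequalities that a positive answer would give, and Theorem~\ref{closed} is an explicit membership test for these inequalities.

\medskip

Our last theorem assumes nothing about the total length or the number of factors, and it allows arbitrary trees in place of paths. Its criterion is a linear program. By a \emph{multigraph} we mean a symmetric matrix $A$ of non-negative integers. Homomorphisms into it are counted with multiplicity, and $\hom(C_k,G)=\tr A^k$ for all $k\ge2$. We consider three settings, each specifying the hosts $G$ and the graphs \emph{allowed} on the larger side.
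\begin{itemize}
\item[(M)] $G$ ranges over multigraphs, and all trees and cycles are allowed.
\item[(B)] $G$ ranges over graphs, and trees and even cycles are allowed.
\item[(C)] $G$ ranges over graphs, and all cycles are allowed.
\end{itemize}

\begin{definition}\label{def:template}
A \emph{template} $\tau$ for a tree or cycle $F'$ is a tuple of real numbers of the following kind. It has a value $\val(\tau)$, and it gives each allowed $F$ an exponent $y_\tau(F)$. An empty maximum is $-\infty$.
\begin{enumerate}
\item If $F'$ is a tree, $\tau$ consists of non-negative numbers $v_u$ for its vertices and $e_{uu'},\omega_{uu'}$ for its edges, with $\max\{v_u,v_{u'}\}\le e_{uu'}\le v_u+v_{u'}$. In (B) and (C) we require every $\omega_{uu'}$ to be $0$. For a tree $F$ and a homomorphism $\pi:F\to F'$, let
\[
h(\pi)=\sum_{f\in E(F)}\big(e_{\pi(f)}+\omega_{\pi(f)}\big)-\sum_{u\in V(F)}(\deg u-1)\,v_{\pi(u)} .
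\]
Put $\val(\tau)=h(\mathrm{id})$ and $y_\tau(F)=\max_\pi h(\pi)$. Odd cycles have exponent $-\infty$, and
\[
y_\tau(C_{2j})=\max_{(u,u')}\Big(2j\omega_{uu'}+\max\big\{j(2e_{uu'}-v_u-v_{u'}),\ v_u+j(e_{uu'}-v_u)\big\}\Big),
\]
where $(u,u')$ runs over ordered pairs of adjacent vertices of $F'$.
\item If $F'=C_b$ in setting (M) or (C), then $\tau=(m,\lambda)$ with $m,\lambda\ge0$, and $\val(\tau)=m+b\lambda$. Put $y_\tau(F)=m+|E(F)|\lambda$ if $F$ is a tree or a cycle with length in $S_b$, and $y_\tau(F)=-\infty$ otherwise.
\item If $F'=C_b$ in setting (B), then $\tau=(v,d,\lambda)$ with $\lambda\le d\le\min\{2\lambda,v\}$. Writing $m=v+d-2\lambda$, put $\val(\tau)=m+b\lambda$. Put $y_\tau(F)=v+|E(F)|d$ for trees $F$, and $y_\tau(C_k)=\max\{kd,\,m+k\lambda\}$ for even $k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{lp}
Fix one of the settings (M), (B), (C). Let $F_1,\dots,F_n$ be allowed, and let $F'_1,\dots,F'_r$ be any trees and cycles, where $r\ge1$. Then $\prod_i\hom(F_i,G)\ge\prod_j\hom(F'_j,G)$ holds for every $G$ if and only if
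\begin{equation}\label{eq:lp}
\sum_{i=1}^n\ \max_{1\le j\le r}y_{\tau_j}(F_i)\ \ge\ \sum_{j=1}^r\val(\tau_j)
\end{equation}
for all templates $\tau_1,\dots,\tau_r$ for $F'_1,\dots,F'_r$.
\end{theorem}

The templates for $F'$ form a rational polyhedral cone. On it, $\val$ is linear and each exponent is a maximum of finitely many linear forms. So \eqref{eq:lp} is decided by a linear program. When all the $F_i$ and $F_j'$ are trees and $G$ is a graph, this is essentially the program of \cite{KR}. The new feature is that cycles may appear on the larger side.

\medskip

Blekherman and Raymond \cite{BR2} conjectured that the cone below, the \emph{tropicalization} of $\mathcal U$, is rational polyhedral for every finite family $\mathcal U$ of connected graphs. They proved this for chordal series-parallel graphs, and for cycles of a single parity. We obtain two further classes.

\begin{corollary}\label{cor:poly}
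Let $\mathcal U$ be a finite family of trees and even cycles, or a finite family of cycles. Consider the vectors $(\log\hom(F,G))_{F\in\mathcal U}$, over all graphs $G$ for which every entry is finite. The closed convex cone they generate is rational polyhedral.
\end{corollary}

One family remains undecided for simple graphs: the inequalities outside Theorem~\ref{main} whose larger side contains both a tree and an odd cycle. It includes the density domination exponent of two odd cycles, which is left open in \cite{BRRW} and which we do not determine.

\subsection{Organization}
Section~\ref{sec:notation} collects notation and facts about entropy. In Section~\ref{sec:line} we find a supporting line at each length, and we transfer it to closed walks by writing a trace as a weighted count of open walks. In Section~\ref{sec:cake} we integrate over the slopes of these lines to prove sufficiency in Theorems~\ref{main} and~\ref{closed}. Section~\ref{sec:lp} proves sufficiency in Theorem~\ref{lp}. Section~\ref{sec:con} gives the constructions that prove necessity in all three theorems.

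\section{Notation and Entropy}\label{sec:notation}

\subsection{Notation}
We write $z_+=\max\{z,0\}$, $\log0=-\infty$ and $M^{-\infty}=0$. The indicator of a set $S$ is $\one_S$. The spectral radius of a symmetric matrix $A$ is $\rho=\rho(A)$. We will often use
\begin{equation}\label{eq:rho}
\langle x,A^kx\rangle\le\|x\|^2\rho^k\ \text{ for all }k,\qquad \tr A^k\ge\rho^k\ \text{ for even }k.
\end{equation}
For $b\ge1$, the path $P_b$ has a walk of length $k$ that starts and finishes at endpoints exactly when $k\in S_b$. For $b\ge 2$, the cycle $C_b$ has a closed walk of length $k$ exactly when $k\in S_b$. Finally, put $\phi_{t,\beta}(k)=(k-t)_+\one_{S_\beta}(k)$, so that
\begin{equation}\label{eq:phi}
\psi_{t,\beta}(k)=\phi_{t,\beta}(k)+t-k,\qquad \chi_{t,\gamma,\beta}(k)=\phi_{t,\beta}(k)+t\,\one_{S_\gamma}(k).
\end{equation}

\subsection{Entropy}
We write $H[X]$ for the Shannon entropy of a random variable with finitely many values. The following two facts are standard.

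\begin{proposition}\label{prop:ent}
\begin{enumerate}
\item[(i)] Let $f\ge0$ be a function on a finite set, and let $Y$ be a random element with $f(Y)>0$. Then $H[Y]+\E\log f(Y)\le\log\sum_y f(y)$, with equality if the law of $Y$ is proportional to $f$.
\item[(ii)] If $T$ is a tree and $Y=(Y_u)_{u\in V(T)}$, then
\[
H[Y]\le\sum_{uu'\in E(T)}H[Y_u,Y_{u'}]-\sum_{u\in V(T)}(\deg u-1)H[Y_u].
\]
Any consistent choice of laws for the $Y_u$ and for the pairs $(Y_u,Y_{u'})$, $uu'\in E(T)$, is realized by some $Y$ that attains equality.
\end{enumerate}
\end{proposition}

Part (i) is Jensen's inequality. For (ii), root $T$ and apply the chain rule outward from the root. Equality holds when each $Y_u$ is sampled conditionally on its parent alone. Using (ii) to pull a distribution back along a homomorphism is the method of \cite{KR}, which is also used in \cite{BR,BR2,Wi}.

\section{A Supporting Line}\label{sec:line}

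For $x=\one$, part (a) of the next lemma is equivalent to inequalities in \cite{BR2,Wi}, and inequalities with weight vectors appear in \cite{Sa}. We include a proof because we need the explicit slope.

\begin{lemma}\label{line}
Let $A$ be a non-negative symmetric matrix, $x$ a non-negative vector, and $W_k=\langle x,A^kx\rangle$. Suppose that $b\ge1$ and $W_b>0$. Let $(Z_0,\dots,Z_b)$ have law $x(z_0)A(z_0,z_1)\cdots A(z_{b-1},z_b)x(z_b)/W_b$. Put
\begin{align*}
s&=\tfrac12H[Z_0]+\E\log x(Z_0),\\
\alpha_i&=H[Z_{i-1},Z_i]-\tfrac12H[Z_{i-1}]-\tfrac12H[Z_i]+\E\log A(Z_{i-1},Z_i)\qquad(1\le i\le b),
\end{align*}
and $\lambda=\max_i\alpha_i$. Then
\begin{enumerate}
\item[(a)] $\log W_k\ge\log W_b+(k-b)\lambda$ for all $k\in S_b$;
\item[(b)] $\lambda\le\log\rho(A)$;
\item[(c)] $\log W_b-b\lambda\le2s$, and if $b\ge2$ then $\log W_b-(b-2)\lambda\le2s+2\alpha_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
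The law of $Z$ is invariant under reversal. Hence $Z_b$ has the law of $Z_0$, and $\alpha_i=\alpha_{b+1-i}$. Put $\delta_i=\lambda-\alpha_i\ge0$ and $\Delta=\sum_i\delta_i$.

Let $\pi_0,\dots,\pi_k$ be a walk in the path $0,1,\dots,b$ with $\pi_0,\pi_k\in\{0,b\}$. Suppose that it crosses the $i$th edge $\{i-1,i\}$ a total of $n_i$ times. Use Proposition~\ref{prop:ent}(ii) to build $(Y_0,\dots,Y_k)$ whose vertex and edge laws are those of $(Z_{\pi_0},\dots,Z_{\pi_k})$. Proposition~\ref{prop:ent}(i) then gives
\begin{equation}\label{eq:pull}
\log W_k\ge2s+\sum_in_i\alpha_i=2s+k\lambda-\sum_in_i\delta_i .
\end{equation}
For the walk $0,1,\dots,b$ the reverse inequality also holds, by the equality case of (i) and the upper bound in (ii), both applied to $Z$. Thus
\begin{equation}\label{eq:Wb}
\log W_b=2s+b\lambda-\Delta .
\end{equation}

By symmetry there is an $r\le(b+1)/2$ with $\delta_r=0$. If $k\ge b$ and $k\equiv b\pmod2$, walk from $0$ to $b$ and spend the extra steps going back and forth on the $r$th edge. Then $\sum n_i\delta_i=\Delta$. If $k$ is even, walk from $0$ to $\min\{k/2,r\}$ and back, again spending any extra steps on the $r$th edge. Then
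\[
\sum_i n_i\delta_i\le2\sum_{i<r}\delta_i=\sum_{i<r}(\delta_i+\delta_{b+1-i})\le\Delta .
\]
These cases cover $S_b$, so \eqref{eq:pull} and \eqref{eq:Wb} give (a). Letting $k\to\infty$ in (a) and using \eqref{eq:rho} gives (b). Part (c) follows from \eqref{eq:Wb}, because $\Delta\ge0$, and $\Delta\ge\delta_1+\delta_b=2\delta_1$ when $b\ge2$.
\end{proof}

To pass to closed walks, we let the walk remember its starting point. If $A$ is indexed by $V$ and $\iota$ is the indicator vector of the diagonal of $V\times V$, then
\begin{equation}\label{eq:trace}
\tr A^k=\langle\iota,(A\otimes I)^k\iota\rangle .
\end{equation}
The matrix $A\otimes I$ is non-negative and symmetric, and it has the same spectral radius as $A$.

\begin{lemma}\label{cline}
Let $G$ be a multigraph with $c_b(G)>0$, where $b\ge2$. There are real numbers $m,\lambda,v,d$ such that
\begin{enumerate}
\item[(a)] $\log c_k\ge m+k\lambda$ for all $k\in S_b$, with equality for $k=b$;
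\item[(b)] $0\le m\le v$ and $0\le\lambda\le d\le\log\rho$;
\item[(c)] $\log\hom(T,G)\ge v+|E(T)|d$ for every tree $T$;
\item[(d)] if $G$ is a graph, then $d\le v$ and $m+2\lambda\le v+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0,X_1,\dots,X_b=X_0$ be a random closed walk, chosen with probability proportional to $\prod_iA(X_{i-1},X_i)$. By rotation and reflection, $(X_{i-1},X_i)$ and $(X_i,X_{i-1})$ have the law of $(X_0,X_1)$. Put
\[
v=H[X_0],\qquad\omega=\E\log A(X_0,X_1)\ge0,\qquad d=H[X_1\mid X_0]+\omega .
\]
Placing the law of $(X_0,X_1)$ on every edge of $T$ and applying Proposition~\ref{prop:ent} gives (c). Taking $T$ to be a long path and using \eqref{eq:rho} gives $d\le\log\rho$.

Now apply Lemma~\ref{line} to $A\otimes I$ and $\iota$. The walk in that lemma is $Z_i=(X_i,X_0)$, so $s=v/2$ and
\[
\alpha_i=\tfrac12H[X_i\mid X_{i-1},X_0]+\tfrac12H[X_{i-1}\mid X_i,X_0]+\omega .
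\]
Hence $0\le\alpha_i\le d$ and $2\alpha_1=d+\omega$. Take $\lambda=\max_i\alpha_i$ and $m=\log c_b-b\lambda$. Then (a) holds, and Lemma~\ref{line}(c) gives $m\le v$ and $m+2\lambda\le v+d+\omega$. If $G$ is a graph, then $\omega=0$ and $d\le H[X_1]=v$. This proves everything except $m\ge0$.

If $m<0$, replace $(m,\lambda)$ by $(0,\lambda')$, where $\lambda'=(\log c_b)/b\in[0,\lambda)$. The new line meets the old one at $b$ and lies below it for $k>b$. Any $k<b$ in $S_b$ is even, so $\log c_k\ge k\log\rho\ge k\lambda'$. Thus (a) and (b) hold. For a graph, $2\lambda'\le2d\le v+d$, so (d) holds as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
We may assume $c_b>0$. Both $k$ and $\ell$ lie in $S_b$, so Lemma~\ref{cline}(a) gives
\[
(\ell-b)\log c_k+(b-k)\log c_\ell\ge(\ell-k)(m+b\lambda)=(\ell-k)\log c_b. \qedhere
\]
\end{proof}

\section{A Layer Cake Argument}\label{sec:cake}

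In this section we write the logarithms of the walk counts as integrals of the test functions $\psi$ and $\chi$. This takes the place of the allocation algorithm in \cite{Wi}.

\begin{definition}
Let $J$ be a finite set of non-negative integers whose least element is even and whose greatest element $K$ is even. Let $(y_k)_{k\in J}$ be real numbers. We call $\sigma$ a \emph{supporting slope at} $b\in J$ if $y_k\ge y_b+(k-b)\sigma$ for all $k\in J\cap S_b$. Put
\[
R(\lambda)=\min\{y_k-k\lambda: k\in J,\ k\text{ even}\},\qquad g_k(\lambda)=R(\lambda)+k\lambda,
\]
and let $t(\lambda)$ be the least $k$ attaining this minimum.
\end{definition}

The function $R$ is concave and piecewise linear, and $t$ is a non-decreasing step function with even values. Away from finitely many points, $R'=-t$ and $g_k'=k-t$.

\begin{lemma}\label{cake}
Suppose that every $b\in J$ has a supporting slope in $[L,U]$. Then there is a step function $\beta(\lambda)$, whose values are odd elements of $J\cup\{K+1\}$, such that for all $k\in J$,
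\begin{equation}\label{eq:cake}
y_k=\min\{y_k,g_k(L)\}+\int_L^U\phi_{t(\lambda),\beta(\lambda)}(k)\,d\lambda .
\end{equation}
Moreover, if $y_k<g_k(L)$, then $k\notin S_{\beta(\lambda)}$ for all $\lambda\in[L,U]$.
\end{lemma}

\begin{proof}
For each $b\in J$ fix a supporting slope $\sigma_b\in[L,U]$.

First let $b$ be even. Then $g_b\le y_b$ everywhere, with equality at $\sigma_b$. Since $g_b$ is concave, its derivative $b-t$ is non-negative to the left of $\sigma_b$ and non-positive to the right. Hence $y_b=g_b(L)+\int_L^U(b-t(\lambda))_+\,d\lambda$. This is \eqref{eq:cake}, whatever the choice of $\beta$.

For odd $b\in J$ put
\[
\lambda_b=\max\Big\{\frac{y_b-y_k}{b-k}: k\in J,\ k\text{ even},\ k<b\Big\},
\]
and let $k_b$ attain the maximum. Then $\lambda_b\le\sigma_b$. Every number in $[\lambda_b,\sigma_b]$ is a supporting slope at $b$: the conditions with $k<b$ hold because it is at least $\lambda_b$, and those with $k>b$ hold because it is at most $\sigma_b$. The supporting line of slope $\lambda_b$ passes through $(k_b,y_{k_b})$. Therefore
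\begin{equation}\label{eq:touch}
g_b(\lambda_b)=y_b\qquad\text{and}\qquad t(\lambda)\le k_b<b\ \text{ for }\lambda\le\lambda_b .
\end{equation}
If $b'>b$ is another odd element of $J$, then $y_{b'}\ge y_b+(b'-b)\lambda_b=y_{k_b}+(b'-k_b)\lambda_b$, and so $\lambda_{b'}\ge\lambda_b$.

Let $\beta(\lambda)$ be the least odd $b\in J$ with $\lambda_b\ge\lambda$, or $K+1$ if there is none. By the monotonicity just proved, an odd $b\in J$ lies in $S_{\beta(\lambda)}$ exactly when $\lambda\le\lambda_b$. If $\lambda_b\ge L$, then \eqref{eq:touch} gives
\[
y_b=g_b(L)+\int_L^{\lambda_b}(b-t(\lambda))\,d\lambda=g_b(L)+\int_L^U\phi_{t(\lambda),\beta(\lambda)}(b)\,d\lambda\ \ge\ g_b(L).
\]
If $\lambda_b<L$, then $L$ is a supporting slope at $b$, so $y_b\le g_b(L)$. In this case $b\notin S_{\beta(\lambda)}$ for all $\lambda\ge L$, and the integral in \eqref{eq:cake} vanishes. Both claims follow.
\end{proof}

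\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
We prove the statement for $A$ and $x$. By continuity we may assume that all their entries are positive. Both sides have the same total length, so we may scale $A$ to have $\rho=1$. Let $K$ be an even upper bound for all the lengths, and let $J=\{0,\dots,K\}$.

Let $y_k$ be either $\log\langle x,A^kx\rangle$ or $\log\tr A^k$. By Lemma~\ref{line} and \eqref{eq:trace}, every $b\ge1$ in $J$ has a supporting slope that is at most $0$. Choose $L<0$ below all these slopes, and so negative that $y_0+kL\le y_k$ for all $k\in J$. Then $L$ is a supporting slope at $0$, and $g_k(L)\le y_k$ for all $k\in J$. Also
\[
g_k(L)=R(0)+\int_L^0(t(\lambda)-k)\,d\lambda .
\]
Lemma~\ref{cake} with $U=0$, together with \eqref{eq:phi}, now gives
\begin{equation}\label{eq:rep}
y_k=R(0)+\int_L^0\psi_{t(\lambda),\beta(\lambda)}(k)\,d\lambda\qquad(k\in J).
\end{equation}

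For open walks, $\mathbf a$ and $\mathbf b$ have the same number of entries. So $\mathbf a\succeq\mathbf b$ and \eqref{eq:rep} give $\sum y_{a_i}\ge\sum y_{b_j}$. For closed walks, $R(0)\ge0$ by \eqref{eq:rho}. Letting $t\to\infty$ in $\mathbf p\succeq\mathbf q$ shows that $\mathbf p$ has at least as many entries as $\mathbf q$. So \eqref{eq:rep} gives $\sum y_{p_i}\ge\sum y_{q_j}$. Adding the two inequalities and exponentiating gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{closed}]
We may assume that every $c_{q_j}(G)$ is positive. Let $K$ be an even upper bound for all the lengths. Put $J=\{2\le k\le K: c_k(G)>0\}$ and $y_k=\log c_k(G)\ge0$. The set $J$ contains all even $k\in[2,K]$, and by (i) it contains every $p_i$.

By Lemma~\ref{cline}, every $b\in J$ has a supporting slope in $[0,U]$, where $U=\log\rho$. In particular, $y_k$ is non-decreasing along the odd $k\in J$. Apply Lemma~\ref{cake} with $L=0$. Here $g_k(0)=R(0)\ge\log2$ for all $k$, and $R(U)\ge0$ by \eqref{eq:rho}.

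Put $\theta_k=\min\{1,y_k/R(0)\}$. For $u\in(0,1]$, let $\gamma(u)$ be the least odd $k\in J$ with $\theta_k\ge u$, or $K+1$ if there is none. Since $\theta_k=1$ for even $k$ and $\theta_k$ is non-decreasing along odd $k$,
\[
\theta_k=\int_0^1\one_{S_{\gamma(u)}}(k)\,du\qquad(k\in J).
\]
The last assertion of Lemma~\ref{cake} shows that $\theta_k=1$ on $J\cap S_{\beta(\lambda)}$. Hence $3\le\gamma(u)\le\beta(\lambda)$ for all $u$ and all $\lambda\in[0,U]$. The first term in \eqref{eq:cake} is $\theta_kR(0)$, and $R(0)=R(U)+\int_0^Ut(\lambda)\,d\lambda$. Using \eqref{eq:phi}, we obtain
\[
y_k=\int_0^1\Big(R(U)\,\one_{S_{\gamma(u)}}(k)+\int_0^U\chi_{t(\lambda),\gamma(u),\beta(\lambda)}(k)\,d\lambda\Big)du .
\]
On $J$ we have $\one_{S_\gamma}=\chi_{K,\gamma,\gamma}/K$. So $y$ is a non-negative combination of the functions in (ii), and $\sum y_{p_i}\ge\sum y_{q_j}$.
\end{proof}

\section{A Linear Program}\label{sec:lp}

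As in \cite{BR2}, we treat the factors on the smaller side one at a time. Each of them produces a template.

\begin{lemma}\label{extract}
Fix a setting, a host $G$, and a tree or cycle $F'$ with $\hom(F',G)>0$. There is a template $\tau$ for $F'$ such that $\val(\tau)=\log\hom(F',G)$ and $y_\tau(F)\le\log\hom(F,G)$ for every allowed $F$.
\end{lemma}

\begin{proof}
Suppose first that $F'$ is a tree. Choose $(X_u)_{u\in V(F')}$ with probability proportional to $\prod_{uu'\in E(F')}A(X_u,X_{u'})$, and put
\[
v_u=H[X_u],\qquad e_{uu'}=H[X_u,X_{u'}],\qquad\omega_{uu'}=\E\log A(X_u,X_{u'}).
\]
This is a template. As in \eqref{eq:pull} and \eqref{eq:Wb}, Proposition~\ref{prop:ent} gives $\log\hom(F,G)\ge h(\pi)$ for every tree $F$ and homomorphism $\pi:F\to F'$, with equality for the identity of $F'$.

It remains to bound even cycles. Fix adjacent vertices $u,u'$ of $F'$, and write $e=e_{uu'}$ and $\omega=\omega_{uu'}$. Folding a long path onto this edge and using \eqref{eq:rho} gives $\log\rho\ge e-\frac12(v_u+v_{u'})+\omega$. Therefore
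\[
\log c_{2j}\ge2j\omega+j(2e-v_u-v_{u'}).
\]
Next, $c_{2j}\ge\sum_z\big(\sum_{z'}A(z,z')^2\big)^j$, by counting closed walks that return to their start at every second step. The right side counts homomorphisms from the star with $j$ edges into the multigraph with entries $A(z,z')^2$. Place the law of $(X_u,X_{u'})$ on each edge of the star, with $X_u$ at the center. Proposition~\ref{prop:ent} gives
\[
\log c_{2j}\ge2j\omega+v_u+j(e-v_u).
\]
Hence $\log c_{2j}\ge y_\tau(C_{2j})$.

Now let $F'=C_b$, and take $m,\lambda,v,d$ from Lemma~\ref{cline}. In settings (M) and (C), use the template $(m,\lambda)$. The bounds for cycles are part (a) of that lemma, and the bounds for trees follow from (b) and (c).

In setting (B), put $v'=\min\{v,m+\lambda\}$ and $d'=m+2\lambda-v'$. Since $m\le v'\le m+\lambda$, we have $\lambda\le d'\le2\lambda$. If $v'=v$, then $d'\le d\le v'$ by Lemma~\ref{cline}(d). Otherwise $d'=\lambda$, which is at most $d$ and at most $m+\lambda=v'$. In both cases $(v',d',\lambda)$ is a template with $v'\le v$, $d'\le d$ and $v'+d'-2\lambda=m$. Its value is $m+b\lambda=\log c_b$. The bounds for trees follow from (c). For even $k$, we have $\log c_k\ge m+k\lambda$ by (a), and $\log c_k\ge k\log\rho\ge kd'$ by (b).
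\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{lp}]
We may assume that every $\hom(F'_j,G)$ is positive. Take $\tau_j$ from Lemma~\ref{extract}. By \eqref{eq:lp},
\[
\sum_i\log\hom(F_i,G)\ge\sum_i\max_jy_{\tau_j}(F_i)\ge\sum_j\val(\tau_j)=\sum_j\log\hom(F'_j,G). \qedhere
\]
\end{proof}

\section{Constructions When the Conditions Fail}\label{sec:con}

Throughout this section $M$ is a large integer, and asymptotic notation refers to $M\to\infty$.

\subsection{Open and Closed Walks}
We first pass from graphs to matrices, where the constructions are very small. The first of them is a weighted version of the one in \cite{Wi}.

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Suppose that \eqref{eq:main} holds for all graphs. We claim that it holds for all $A$ and $x$. By continuity we may assume that $x$ is positive. Both sides have the same degree in $x$ and the same degree in $A$. So we may scale to have $\sum_ux(u)^2=1$ and $A(u,u')\le x(u)x(u')$.

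Form a random graph $G_M$ on $M$ vertices as follows. Give each vertex independently the type $u$ with probability $x(u)^2$. Then join two vertices of types $u,u'$ independently with probability $A(u,u')/(x(u)x(u'))$. The homomorphism density of any fixed simple graph in such a sample converges almost surely to its density in the underlying weighted graph \cite{LS}. Here this says that
\[
M^{-k-1}w_k(G_M)\to\langle x,A^kx\rangle\quad(k\ge0),\qquad M^{-k}c_k(G_M)\to\tr A^k\quad(k\ge3).
\]
The powers of $M$ on the two sides of \eqref{eq:main} agree, which proves the claim.

Fix an even $t\ge0$ and an odd $\beta$. Let $A$ be the direct sum of the adjacency matrix of $P_\beta$ and the $1\times1$ matrices $(1)$ and $(1/M)$. Let $x$ equal $1$ at the two endpoints of $P_\beta$, equal $M^{t/2}$ at the last coordinate, and vanish elsewhere. Then
\[
\langle x,A^kx\rangle=\Theta\big(\one_{S_\beta}(k)+M^{t-k}\big)=\Theta\big(M^{\psi_{t,\beta}(k)}\big),\qquad\tr A^k=\Theta(1).
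\]
Comparing powers of $M$ in \eqref{eq:main} gives $\mathbf a\succeq\mathbf b$.

For $\mathbf p$ and $\mathbf q$ we may assume $\beta\ge3$, since $\psi_{t,1}$ and $\psi_{t,3}$ agree on $k\ge3$. Let $A$ be the direct sum of the adjacency matrices of $C_\beta$ and $P_1$ and of $M^t$ copies of $(1/M)$. Let $x$ be the indicator of the two vertices of $P_1$. Then $\langle x,A^kx\rangle=2$ and $\tr A^k=\Theta(M^{\psi_{t,\beta}(k)})$, so $\mathbf p\succeq\mathbf q$.
\end{proof}

\subsection{Closed Walks Alone}
The \emph{$M$-fold blow-up} of a graph replaces each vertex by $M$ independent copies and each edge by a complete bipartite graph. It multiplies $c_k$ by $M^k$.

\begin{proof}[Proof of necessity in Theorem~\ref{closed}]
For (i), take $G$ to be the cycle whose length is the least odd $q_j$, or a single edge if every $q_j$ is even. The right side is positive, so every $c_{p_i}(G)$ is positive, and (i) follows. For (ii), let $G$ be the disjoint union of a triangle, $M^t$ copies of $C_\gamma$, and the $M$-fold blow-up of $C_\beta$. For $k\ge2$,
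\[
c_k(G)=\Theta\big(1+M^t\one_{S_\gamma}(k)+M^k\one_{S_\beta}(k)\big)=\Theta\big(M^{\chi_{t,\gamma,\beta}(k)}\big).
\]
Comparing powers of $M$ gives (ii).
\end{proof}

\subsection{Realizing a Template}
We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tr}. Let $Q_i$ be independent real $N\times N'$ matrices with mean zero and $\|Q_i\|\le1$. If $\|\sum\E Q_iQ_i^T\|$ and $\|\sum\E Q_i^TQ_i\|$ are both at most $D$, then
\[
\mathbb P\Big(\big\|\textstyle\sum Q_i\big\|\ge z\Big)\le(N+N')\exp\Big(-\frac{z^2}{2D+2z/3}\Big).
\]

\begin{lemma}\label{random}
Let $v,v'>0$ and $\max\{v,v'\}<e\le v+v'$. For large $M$ there is a $0/1$ matrix $B$ with $\lceil M^v\rceil$ rows and $\lceil M^{v'}\rceil$ columns such that
\begin{enumerate}
\item[(a)] every row sum is $\Theta(M^{e-v})$ and every column sum is $\Theta(M^{e-v'})$;
\item[(b)] for each fixed $j\ge1$, $\ \tr(BB^T)^j\le M^{o(1)}\big(M^{j(2e-v-v')}+M^{v+j(e-v)}+M^{v'+j(e-v')}\big)$;
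\item[(c)] if $2e\le2v+v'$, then any two rows have at most $\log M$ ones in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the entries be independent, each equal to $1$ with probability $M^{e-v-v'}$. We show that each property holds with probability $1-o(1)$. The expected row and column sums are positive powers of $M$, up to constants, so (a) follows from the Chernoff bound.

In (c), the number of common ones of two rows is binomial with mean at most $2$. It is at least $\ell=\lceil\log M\rceil$ with probability at most $2^\ell/\ell!$. This is smaller than any fixed power of $1/M$, so a union bound applies.

Part (b) is symmetric in $v$ and $v'$, so assume $v\le v'$. The square of $\|B\|$ is at most the largest row sum times the largest column sum, which is $O(M^{2e-v-v'})$ by (a). Since $\E B$ has rank one, every other singular value of $B$ is at most $\|B-\E B\|$. Apply the Bernstein inequality with one summand for each entry, $D=2M^{e-v}$ and $z=\sqrt D\log M$. It gives $\|B-\E B\|\le z$ with probability $1-o(1)$. There are $\lceil M^v\rceil$ singular values, so $\tr(BB^T)^j\le\|B\|^{2j}+\lceil M^v\rceil z^{2j}$, and (b) follows.
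\end{proof}

In the next lemma, trees are realized by blow-ups like those of \cite{KR,BR2}, with random layers so that there are few closed walks. In setting (B), cycles are realized by a union of nearly edge-disjoint cliques. This is a random version of the projective plane construction in \cite{BRRW}, with an additional parameter.

\begin{lemma}\label{realize}
Fix a setting, a template $\tau$ for $F'$, a finite family $\mathcal F$ of allowed graphs, and $\vep>0$. For all large $M$ there is a host $G$ with
\[
\hom(F',G)\ge M^{\val(\tau)-\vep}\qquad\text{and}\qquad\hom(F,G)\le M^{y_\tau(F)+\vep}\ \text{ for all }F\in\mathcal F .
\]
\end{lemma}

\begin{proof}
The value and the finite exponents are continuous in $\tau$, and the other exponents do not depend on $\tau$. So we may perturb $\tau$ slightly. We go through the three cases of Definition~\ref{def:template}.

\medskip

\emph{Case 1.} Add a small $\eta>0$ to each $v_u$ and $2\eta$ to each $e_{uu'}$. Then $v_u>0$ and $e_{uu'}>\max\{v_u,v_{u'}\}$. Take disjoint sets $V_u$ of size $\lceil M^{v_u}\rceil$. For each edge $uu'$ of $F'$, join $V_u$ to $V_{u'}$ by the matrix $B_{uu'}$ that Lemma~\ref{random} gives for $(v_u,v_{u'},e_{uu'})$, and give these edges multiplicity $\lceil M^{\omega_{uu'}}\rceil$. In settings (B) and (C) this is a graph.

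The host $G$ maps homomorphically to $F'$, so it has no odd closed walks. A homomorphism from a tree $F$ to $G$ projects to some $\pi:F\to F'$. Embedding $F$ outward from a root and using Lemma~\ref{random}(a), we find $\Theta(M^{h(\pi)})$ homomorphisms with projection $\pi$. This gives the lower bound for $F'$ and the upper bounds for trees.

For even cycles, write $A=\sum_fA_f$, with one summand for each edge $f$ of $F'$. Then $\tr A_f^{2j}=2\lceil M^{\omega_f}\rceil^{2j}\tr(B_fB_f^T)^j$. The triangle inequality for the Schatten $2j$-norm and Lemma~\ref{random}(b) give
\[
c_{2j}(G)\le\Big(\sum_f(\tr A_f^{2j})^{1/2j}\Big)^{2j}\le M^{y_\tau(C_{2j})+o(1)} .
\]

\emph{Case 2.} Start with $\lceil M^m\rceil$ disjoint copies of $C_b$, or of a single edge if $b=2$. In setting (M), give every edge multiplicity $\lceil M^\lambda\rceil$. In setting (C), take the $\lceil M^\lambda\rceil$-fold blow-up. In both settings $c_k(G)=\Theta(M^{m+k\lambda})$ for $k\in S_b$ with $k\ge2$, and $c_k(G)=0$ for $k\notin S_b$. In setting (M) we also have $\hom(F,G)=\Theta(M^{m+|E(F)|\lambda})$ for every tree $F$.

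\medskip

\emph{Case 3.} Add $(2\eta,2\eta,\eta)$ to $(v,d,\lambda)$. Then $0<\lambda<d\le\min\{2\lambda,v\}$, and $m\ge2(d-\lambda)>0$. Apply Lemma~\ref{random} with $v'=m$ and $e=m+\lambda$. Its hypotheses hold, including the one in (c), because
\[
e-v=d-\lambda>0,\qquad e-m=\lambda>0,\qquad v+m-e=v-\lambda\ge0,\qquad 2v+m-2e=v-d\ge0 .
\]
Let $G$ be the graph on the rows of $B$ in which two distinct rows are adjacent if they have a $1$ in a common column. It has $\lceil M^v\rceil$ vertices and maximum degree $O(M^{d-\lambda}M^\lambda)=O(M^d)$. This gives the upper bounds for trees.

Since $A\le BB^T$ entrywise and $2e-v-m=d$, Lemma~\ref{random}(b) gives
\[
c_k(G)\le M^{o(1)}\big(M^{kd}+M^{v+k(d-\lambda)}+M^{m+k\lambda}\big).
\]
The third exponent exceeds the second by $(k-1)(2\lambda-d)\ge0$. Hence $c_k(G)\le M^{y_\tau(C_k)+o(1)}$ for even $k$.

Finally, each column of $B$ gives a clique of size $\Theta(M^\lambda)$. This clique contains $\Theta(M^{b\lambda})$ sequences of $b$ distinct vertices, and each such sequence gives a closed walk of length $b$. By Lemma~\ref{random}(c), each sequence comes from at most $\log M$ columns. So $c_b(G)\ge M^{m+b\lambda-o(1)}$.
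\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{lp}]
Suppose that $\tau_1,\dots,\tau_r$ violate \eqref{eq:lp}. Let $G$ be the disjoint union of the $r$ hosts given by Lemma~\ref{realize} with $\mathcal F=\{F_1,\dots,F_n\}$. Each $F_i$ is connected, so
\[
\prod_i\hom(F_i,G)\le r^nM^{\sum_i\max_jy_{\tau_j}(F_i)+n\vep},\qquad\prod_j\hom(F'_j,G)\ge M^{\sum_j\val(\tau_j)-r\vep}.
\]
For small $\vep$ and large $M$, the first product is smaller than the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Work in setting (B) or (C), so that every member of $\mathcal U$ is allowed. Let $\mathcal K$ be the set of $z\in\mathbb R^{\mathcal U}$ such that each $F'\in\mathcal U$ has a template $\tau$ with $\val(\tau)=z_{F'}$ and $y_\tau(F)\le z_F$ for all $F\in\mathcal U$. This set is a projection of a rational polyhedral cone, so it is one as well. By Lemma~\ref{extract}, it contains every finite vector $(\log\hom(F,G))_{F\in\mathcal U}$.

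Conversely, let $z\in\mathcal K$, and let $G$ be the disjoint union of the graphs that Lemma~\ref{realize} gives for its templates. For large $M$, the vector $(\log\hom(F,G))_{F\in\mathcal U}/\log M$ is within $2\vep$ of $z$ in every coordinate. So $\mathcal K$ is the cone in the statement.
\end{proof}

\end{document}
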